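# Recurrent Event Analysis with Nonparametric Differential Equations: Global Convergence and Root-$n$ Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

We study recurrent event and survival models in which the cumulative rate solves an ordinary differential equation (ODE) containing an unspecified function of time and of the solution itself. Covariates may vary over time, several event types may be coupled, and events within a subject may be dependent. Existing theory treats a product-form equation with baseline covariates, and it concerns the global maximizer of a non-concave pseudo-likelihood. We show that the general problem behaves like a regression in which the solution is observed. First, refitting a time-discounted Poisson regression on the previously fitted solution contracts the error from every starting value. Logarithmically many convex programs therefore attain the minimax rate, without any identifiability condition. Second, under smoothness and bounded-density conditions, the regression coefficient is regularly estimable at the root-$n$ rate exactly when the information matrix of that regression is nonsingular. One further convex program per coefficient gives an asymptotically normal estimator, which is efficient for Poisson and survival data. With suitable time-varying covariates, a single estimator is valid under Cox, accelerated failure time, transformation and frailty models at once, with no normalization of the coefficient.

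## 1 Introduction

Hospital readmissions, infections and equipment failures can happen repeatedly to the same subject. Their frequency depends on treatments and exposures that change during follow-up, and observation ends with censoring or death. The events of one subject are usually dependent in ways that the analyst does not wish to model.

The standard regression models for such data include the proportional intensity and rate models (Andersen and Gill, 1982; Lin et al., 2000), the accelerated failure time (AFT) model (Lin et al., 1998; Zeng and Lin, 2007), and transformation models with a specified link (Zeng and Lin, 2006). Each has its own estimator, so one must choose among them before estimating an effect. Bagdonavičius and Nikulin (1999) wrote transformation models as differential equations for the cumulative hazard. Tang et al. (2023) developed this view into a general framework for survival data, and Meng et al. (2025) carried it over to the mean function of a recurrent event process. The framework is the equation $\mu'=f(t,\mu,x)$, with the classical models as special choices of $f$. Neural versions are used for prediction (Tang et al., 2022; Bleistein et al., 2024; H. Wang et al., 2026).

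The theory of this framework has three gaps. The first is scope. Tang et al. (2023) and Meng et al. (2025) prove their limit theorems for $f=\alpha(t)e^{x^\top\beta}q(\mu)$ with baseline covariates, and the latter paper lists time-varying covariates and coupled equations as future work. The second is computation. The theorems describe the global maximizer of a non-concave function of a growing number of parameters, and the algorithms are not known to find it. The third is that asymptotic normality rests on assumptions about implicitly defined least favorable directions, so it is hard to tell for which designs root-$n$ inference is possible.

We address all three for the model
$$
\mu'(t)=\exp\{X(t)\beta+g(t,Z(t),\mu(t))\},\qquad \mu(0)=0, \tag{1}
$$
where $g$ is unspecified and $\mu$ may be a vector. The difficulty is that the regressor $\mu(t)$ is unobserved and depends on the whole covariate history. Each subject has only a few events, so $\mu(t)$ cannot be recovered by smoothing that subject's record.

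Our first result is a globally convergent estimator. We freeze $\mu$ at its current estimate, fit a Poisson regression in which time $t$ has weight $e^{-\kappa t}$, solve the ODE, and repeat. An error in the rate affects the state only at later times, and the weight turns this fact into a contraction. After $O(\log n)$ convex fits from an arbitrary start, the estimator attains the minimax rate (Theorems 1 and 2).

Our second result determines when $\beta$ is root-$n$ estimable. Let $J$ be the information matrix that we would have if $\mu(t)$ were observed. When $J$ is nonsingular, we construct an asymptotically normal estimator by convex optimization. It needs only second moments of the counts, and it is efficient when the working likelihood is correct. When $J$ is singular, no regular estimator exists even for Poisson data (Theorem 3). The matrix $J$ is nonsingular, for example, for one continuous risk factor and one treatment started at a random time, both with nonzero effects. In that design both effects can be estimated, including their scale, without choosing among the classical models.

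Several ingredients come from earlier work. Exponentially weighted norms for Picard iteration are due to Bielecki (1956), and Bender and Denk (2007) combine Picard iteration with regression to solve backward stochastic differential equations. Regression on a previously fitted state appears in pseudo-linear regression (Ljung, 1977) and nested pseudo-likelihood (Aguirregabiria and Mira, 2002), where convergence needs additional conditions (Kasahara and Shimotsu, 2012). Talitckii and Peet (2024) alternate Picard and gradient steps for parametric ODEs. Our step is to put the weight into the statistical criterion, which makes the whole fitting map contract toward the truth. Our bias correction adapts the balancing weights of Hirshberg and Wager (2021) and Chernozhukov et al. (2022), with a bound on the weights as in Javanmard and Montanari (2014).

The closest inferential result is that of Hausman and Woutersen (2014). They give a root-$n$ rank estimator for the mixed proportional hazards model with time-varying regressors and discretely measured durations; see Brinch (2007) for identification. That model has product form and a single event. For noisy observations of the solution of a partial differential equation, Chen et al. (2025) obtain semiparametric inference assuming a stability inequality and a smooth least favorable direction, and S. Wang (2026) gives globally computable estimators for elliptic problems.

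Section 2 describes the model and Section 3 the estimators. Section 4 states the main results, Section 5 applies them to specific designs, and Section 6 concludes. All proofs are in the Supplemental Materials that follow.

## 2 Model Setup

For one subject, let $N(t)\in\mathbb R^K$ count the observed events of $K$ types in $[0,t]$, for $t\le\tau$. Let $Y(t)\in\{0,1\}$ be the nonincreasing indicator of being under observation. The covariates are a $K\times d$ matrix $X(t)$, a vector $Z(t)$ that may be absent, and an offset $O(t)\in\mathbb R^K$ that may be zero. We observe $n$ independent subjects. Exponentials and products of vectors are taken componentwise.

For $\theta=(\beta,g)$ and a process $m(\cdot)$, define
$$
F_\theta(m)(t)=X(t)\beta+g(t,Z(t),m(t)),
$$
and abbreviate the last term by $g(m)$. The map $\theta\mapsto F_\theta(m)$ is linear. Let $\mu_\theta$ solve
$$
\mu_\theta'=\exp\{O+F_\theta(\mu_\theta)\},\qquad \mu_\theta(0)=0, \tag{2}
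$$
and put $\lambda_\theta=\mu_\theta'$ and $\eta_\theta=\log\lambda_\theta$. The subscript $0$ refers to the true value $\theta_0$.

Let $Y$ and the covariates be predictable for a filtration $(\mathcal F_t)$, to which $N$ need not be adapted. With $M(t)=N(t)-\int_0^tY\lambda_0\,ds$, the model is
$$
E\int_0^\tau u^\top dM=0\quad\text{for every bounded predictable process }u. \tag{3}
$$
If $\mathcal F_t$ is generated by the covariate paths and the censoring time, (3) is a marginal mean model with unspecified dependence among events. If $\mathcal F_t$ also contains the event history, (3) is an intensity model. This second case includes survival data, with $\mu_0$ the cumulative hazard, and it allows internal covariates.

Lower bounds and efficiency refer to the *likelihood setting*. Here the covariate paths and censoring time have a law free of $\theta$. Given them, $N$ is a censored Poisson process with rate $\lambda_\theta$ and independent components, or such a process stopped at its first event. The filtration includes the event history.

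We write
$$
[u,w]=E\int_0^\tau Yu^\top w\,dt,\qquad \|u\|_q=\Big(E\int_0^\tau Y|u|^q\,dt\Big)^{1/q},\qquad \|u\|_{(\kappa)}=\|e^{-\kappa t/2}u\|_2,
$$
with $\|\cdot\|=\|\cdot\|_2$ and the usual meaning for $q=\infty$. When $u$ depends on an estimate, the expectation is over a new subject. The subscript $\mathrm e$ replaces the expectation by the average $P_{\mathrm e}$ over the subsample in use.

The function $g$ ranges over a linear space $\mathbb G$. Two choices are of main interest.

* The **unrestricted class** consists of all $p$-Hölder functions of $(t,z,m)$, with $p\ge1$. There are $D=1+\dim Z+K$ arguments. With $d=0$ this is the general equation $\mu'=f(t,\mu,Z(t))$.
* The **transformation class** has no $Z$ and has components $g_l(t,m)=\gamma_l(t)+\varphi_l(m_K)$. Here $\gamma_l$ is $p_1$-Hölder and $\varphi_l$ is $p_2$-Hölder, with $p_2\ge1$.

For integer $p$, "$p$-Hölder" means that the derivatives of order $p-1$ are Lipschitz. For $K=1$ and $O=0$, the transformation class gives $\mu(t)=\Psi\{\int_0^te^{\gamma(s)+X(s)\beta}ds\}$ with an unknown link $\Psi$. The Cox-type model has $\varphi=0$ and the AFT-type model has $\gamma=0$. The model of Meng et al. (2025) is the case of baseline covariates, with the first covariate placed in the offset.

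Let $\mathbb H$ be the Hilbert space of predictable processes with inner product $\langle u,w\rangle=[u,\lambda_0w]$, and let $\mathcal T=\{h(\mu_0):h\in\mathbb G\}$. Define the symmetric matrix $J$ by
$$
b^\top Jb=\inf_{u\in\mathcal T}\|Xb-u\|_{\mathbb H}^2 . \tag{4}
$$
For the unrestricted class with $K=1$,
$$
J=E\int_0^\tau Y\,(X-\bar X)^\top(X-\bar X)\,d\mu_0,\qquad 
\bar X(t)=\frac{E\{Y\lambda_0X(t)\mid Z(t),\mu_0(t)\}}{E\{Y\lambda_0(t)\mid Z(t),\mu_0(t)\}} .
$$
This is the information matrix of a Cox regression stratified by $Z(t)$ and $\mu_0(t)$. It involves no derivative of the ODE solution.

## 3 Discounted Sieve Pseudo-Likelihood Estimation

### 3.1 Sieve Spaces

Let $|\cdot|_{\mathbb G}$ be a norm on $\mathbb G$ that dominates the supremum norm and the Lipschitz constant in $m$. We use increasing subspaces $\mathbb G_k$ of dimension at most $k$. We require constants $a>0$ and $C_0\ge1$ such that every $g\in\mathbb G$ has approximations $g_{(k)}\in\mathbb G_k$ with
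$$
|g_{(k)}|_{\mathbb G}\le C_0|g|_{\mathbb G},\qquad \sup|g-g_{(k)}|\le C_0k^{-a}|g|_{\mathbb G}. \tag{5}
$$

Only the values of $g_0$ on a bounded set affect the data. In the two classes above we may therefore take all functions to be periodic, with a large period. Trigonometric polynomials and de la Vallée-Poussin means then give (5) in the Hölder norm (DeVore and Lorentz, 1993). The exponent is $a=p/D$ for the unrestricted class and $a=\min(p_1,p_2)$ for the transformation class.

Put $|\theta|=\max(|\beta|,|g|_{\mathbb G})$. For a constant $L$, let $\Theta=\{|\theta|\le L\}$ and $\Theta_k=\Theta\cap(\mathbb R^d\times\mathbb G_k)$. Each $\Theta_k$ is convex and compact. Let $A$ bound the absolute values of the components of $O+F_\theta(m)$, over all $\theta\in\Theta$ and all $m$.

### 3.2 Discounted Iteration Algorithm

Fix $\kappa\ge64Le^{2A}$ and any $\theta^{(0)}\in\Theta$. Take disjoint batches of $n_j=2^{j-1}$ subjects for $j=1,\dots,j_n=\lfloor\log_2(n+1)\rfloor$, and let $k_j=\lceil n_j^{1/(2a+1)}\rceil$. Iteration $j$ has two steps.

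1. Solve (2) at $\theta^{(j-1)}$ for the subjects in batch $j$, and put $\zeta_\theta=O+F_\theta(\mu_{\theta^{(j-1)}})$.
2. On that batch, compute
$$
\theta^{(j)}\in\arg\max_{\theta\in\Theta_{k_j}}P_{\mathrm e}\int_0^\tau e^{-\kappa t}\big\{\zeta_\theta^\top dN-Y\mathbf 1^\top e^{\zeta_\theta}dt\big\}. \tag{6}
$$

The output is $\tilde\theta=\theta^{(j_n)}$, and tildes denote quantities evaluated at $\tilde\theta$. Since $\zeta_\theta$ is affine in $\theta$, problem (6) is a weighted Poisson regression over a convex set. Each subject enters one ODE solve and one fit. Throughout, ODE solutions and solutions of convex programs are treated as exact.

### 3.3 One-Step Correction

For inference on $\beta$, split the sample into two parts of size $\bar n=\lfloor n/\log n\rfloor$ and a third part containing the rest. Compute $\tilde\theta$ from the first part.

Let $G_\theta=\partial_mg(\mu_\theta)$. For a direction $v=(b,h)$, define
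$$
(V_\theta u)(t)=G_\theta(t)\int_0^t\lambda_\theta u\,ds,\qquad S_\theta v=(I-V_\theta)^{-1}F_v(\mu_\theta).
$$
The process $S_\theta v$ is the derivative of $\eta_\theta$ in direction $v$. It is linear in $v$ and is computed by solving a linear ODE.

Set $r_n=\bar n^{-a/(2a+1)}$, $s_n=\sqrt n\log n$ and $\bar k=\lceil n^{1/3}\rceil$. Let $\psi$ truncate a number to $[-\log n,\log n]$, and let $H(x)=\int_0^x\psi$ be the corresponding Huber function. For $c\in\mathbb R^d$, solve on the second part the convex program
$$
\hat v\in\arg\min_{v\in\mathcal D_n}\big\{[H(\tilde Sv),\tilde\lambda]_{\mathrm e}-c^\top b\big\},\qquad
\mathcal D_n=\{v\in\mathbb R^d\times\mathbb G_{\bar k}:|v|\le s_n,\ \|\tilde Sv\|_{\mathrm e}\le s_nr_n\}. \tag{7}
$$
Put $\hat W_c=\psi(\tilde S\hat v)$. On the third part, compute
$$
\hat\beta_c=c^\top\tilde\beta+P_{\mathrm e}\hat U_c,\qquad \hat U_c=\int_0^\tau\hat W_c^\top(dN-Y\tilde\lambda\,dt). \tag{8}
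$$
Taking $c$ to be each coordinate vector gives the estimator $\hat\beta$ and a vector $\hat U$. Let $\hat\Sigma=P_{\mathrm e}\hat U\hat U^\top$.

## 4 Asymptotic Results

The convergence of the iteration needs three conditions.

* **(C1)** The processes $O$, $X$ and $Z$ are uniformly bounded.
* **(C2)** There is $\sigma<\infty$ such that $E(\int u^\top dM)^2\le\sigma^2\|u\|^2$ for all bounded predictable $u$.
* **(C3)** The sieve satisfies (5), $g_0\in\mathbb G$, and $C_0|\theta_0|<L$.

Condition (C2) is automatic in intensity models. In the marginal model with $K=1$, we have $(\int u\,dN)^2\le N(\tau)\int u^2dN$. So (C2) holds if the conditional mean of $N(\tau)N(t)$, given the covariates and censoring time, is uniformly Lipschitz in $t$. This covers mixed Poisson processes with finite frailty variance, and it follows from the exponential moment condition (C7) of Meng et al. (2025). By truncation and Fatou's lemma, (3) and (C2) extend to all $u\in\mathbb H$.

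Write $\rho(\theta)=\|\eta_\theta-\eta_0\|_{(\kappa)}$.

**Theorem 1 (Global convergence).** *Suppose (C1)–(C3) hold. For every value of $\theta^{(j-1)}$ in $\Theta$,*
$$
\big[E\{\rho(\theta^{(j)})^2\mid\theta^{(j-1)}\}\big]^{1/2}\le\tfrac14\rho(\theta^{(j-1)})+C\big(k_j^{-a}+\sqrt{k_j/n_j}\big). \tag{9}
$$
*Consequently, for every starting value and every $n$,*
$$
E\|\tilde\lambda-\lambda_0\|^2+E\sup_{t\le\tau}Y(t)|\tilde\mu(t)-\mu_0(t)|^2\le Cn^{-2a/(2a+1)} .
$$
*The constant $C$ depends only on $(\tau,K,d,a,C_0,L,A,\kappa,\sigma)$.*

Theorem 1 holds for any space $\mathbb G$ satisfying (5). It allows $\theta_0$ to be unidentified, and it allows discrete covariates and rough covariate paths. For the transformation class with $p_1=p_2=p$, it gives the rate $n^{-p/(2p+1)}$ that Meng et al. (2025) state for the global maximizer. For the unrestricted class it gives $n^{-p/(2p+D)}$, although $\lambda_0(t)$ depends on an entire covariate history. That rate cannot be improved.

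**Theorem 2 (Minimax lower bound).** *Consider the unrestricted class in the likelihood setting, under (C1) and (C3). Suppose the image of $Y\,dt\,dP$ under $(t,Z(t),\mu_0(t))$ has a density bounded below on some cube in $\mathbb R^D$. For every small $\epsilon>0$ there is $c_1>0$ such that, for large $n$,*
$$
\inf_{\hat\lambda}\ \sup_{|\theta-\theta_0|\le\epsilon}E_\theta\|\hat\lambda-\lambda_\theta\|^2\ge c_1n^{-2p/(2p+D)} .
$$

Inference on $\beta$ needs two more conditions. Let $\mu_0^\circ$ collect the coordinates of $\mu_0$ on which members of $\mathbb G$ depend.

* **(C4)** We have $a>3/2$. Each $g\in\mathbb G$ is differentiable in $m$, and $|g|_{\mathbb G}$ dominates the Lipschitz constant of $\partial_mg$ in $m$.
* **(C5)** There are a constant $C_1$ and probability measures $\pi_t$ such that, for almost every $t$, the law of $(Z(t),\mu_0^\circ(t)/t)$ restricted to $\{Y(t)=1\}$ is at most $C_1\,\pi_t\otimes\mathrm{Lebesgue}$.

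Condition (C4) means $p>3D/2$ for the unrestricted class. For the transformation class it means $p_1>3/2$ and $p_2\ge2$. Without $Z$, condition (C5) says that the average rate $\mu_0^\circ(t)/t$ has a bounded density. This density need not be smooth or bounded below.

Define the set of unbiased weights for $c^\top\beta$ by
$$
\mathcal W_c=\{W\in\mathbb H:\langle W,S_0v\rangle=c^\top b\ \text{ for all }v=(b,h)\in\mathbb R^d\times\mathbb G\}.
$$

**Theorem 3 (Root-$n$ estimability and asymptotic normality).** *Let $\mathbb G$ be the unrestricted class or the transformation class, and suppose (C1)–(C5) hold.*

*(a) Suppose $J$ is nonsingular. Then every $\mathcal W_c$ is nonempty. Let $W_c$ be its element of least norm, and let $U$ be the vector with entries $\int W_c^\top dM$, where $c$ ranges over the coordinate vectors. Then*
$$
\sqrt n(\hat\beta-\beta_0)=\frac1{\sqrt n}\sum_{i=1}^nU_i+o_p(1)\to_dN(0,\Sigma),\qquad\Sigma=EUU^\top,
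$$
*and $\hat\Sigma\to_p\Sigma$. In the likelihood setting, $\hat\beta$ is regular and attains the semiparametric efficiency bound.*

*(b) Suppose $J$ is singular, and consider the likelihood setting. For every $R<\infty$ there is a direction $v$ with the following property for all large $n$. Every estimator of $\beta$ has error greater than $R/\sqrt n$ with probability at least $1/4$, either at $\theta_0$ or at $\theta_0+v/\sqrt n$. In particular, no regular estimator exists.*

Part (a) does not assume that the least favorable direction is smooth or bounded. We prove instead that bounded weights are dense in $\mathcal W_c$. The covariance estimator needs no resampling.

In the model of Meng et al. (2025), part (a) replaces their conditions (C6), (C8) and (C9) by the nonsingularity of $J$ and a bound on the density of the index. It also needs less smoothness and fewer moments.

If the truth is a Cox model, then $V_0=0$, and $\Sigma=J^{-1}$ in the likelihood setting. The cost of leaving $g$ unrestricted is then exactly the cost of stratifying on the cumulative rate.

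## 5 Examples

**Proposition 4.** *Let $K=1$, let $Z$ be absent, and let $\mathbb G$ be either class. Assume (C1), (C3) and (C4). Suppose $P(Y(\tau)=1\mid\text{covariate paths})$ is bounded away from zero.*

*(a) Condition (C5) holds if some baseline covariate enters with a nonzero coefficient, or as the offset, and has a bounded conditional density given the other covariate paths.*

*(b) Let all covariates be constant in time. If $O=0$ and $\beta_0\ne0$, then $J$ is singular. If no $Xb$ with $b\neq0$ is almost surely a function of $O+X\beta_0$, then $J$ is nonsingular.*

*(c) Let $O=0$ and $X(t)=(X_0,1\{t>T_0\})$, with $X_0$ and $T_0$ independent. Suppose $X_0$ has a bounded density that is positive on its supporting interval, and $T_0$ has a positive density on $(0,\tau)$. If both entries of $\beta_0$ are nonzero, then (C5) holds and $J$ is nonsingular.*

Part (b) explains why one coefficient must be fixed when all covariates are measured at baseline. Part (c) shows that variation in the timing of a treatment removes this need.

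**One estimator for the classical models.** In design (c), use the unrestricted class with $p>3$. The Cox-type model, the AFT-type model and transformation models with any link are all submodels, provided their log-baseline functions are $p$-Hölder. They share the same $\beta$, and Theorem 3 gives one confidence interval that is asymptotically valid under each of them. It remains valid when $g_0$ is not additive. The parameter $e^{\beta_l}$ is the rate ratio per unit of the $l$th covariate, between subjects with the same cumulative rate at the same time.

**Unspecified frailty.** Let a survival time have hazard $\xi\alpha(t)e^{X(t)\beta}$, where $\xi>0$ is independent of the covariate path and censoring. The observable hazard is $\alpha(t)e^{X(t)\beta}$ times the mean of $\xi$ among survivors with that path. This mean is a function of the observable cumulative hazard, and it is twice continuously differentiable if $E\xi^3<\infty$. So the model lies in the transformation class with $p_2=2$. In design (c), the individual-level hazard ratio is therefore root-$n$ estimable whenever $\log\alpha$ has smoothness above $3/2$. With baseline covariates and nonparametric $\alpha$, the estimator of Horowitz (1999) converges more slowly.

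**A terminal event.** Suppose the same $\xi$ multiplies a recurrence rate and a death hazard. The recurrence rate among survivors and the observable death hazard then both depend on the cumulative death hazard. They form a coupled system in the transformation class with $K=2$, where $\mathcal F_t$ records vital status but not the recurrences. Under their stated conditions, Theorems 1 and 3 apply without a model for the law of $\xi$.

## 6 Conclusion

The unobserved state in an ODE event model changes neither the minimax rate nor the criterion for root-$n$ estimation, and it does not force non-convex optimization. This holds with time-varying covariates, coupled event types and an unspecified function $g$.

The results have limits. We do not claim that the threshold $a>3/2$ is sharp. Efficiency is proved only in the likelihood setting; under other dependence the intervals remain valid but may not be the shortest. The constants are exponential in $\kappa\tau$, and our value of $\kappa$ is conservative. We have not studied finite-sample performance or data-driven choices of $\kappa$, $L$ and $a$.

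## Supplemental Materials

Constants $C$ may change from line to line and do not depend on $n$. On $\Theta$, the rates are bounded above and below, so $|\lambda_\theta-\lambda_{\theta'}|\asymp|\eta_\theta-\eta_{\theta'}|$ and $\|\cdot\|_{\mathbb H}\asymp\|\cdot\|$.

### S1 Preliminary Lemmas

Since $Y$ is nonincreasing, $Y(t)|\int_0^tu|\le\int_0^tY|u|$. Young's convolution inequality with kernel $e^{-\kappa t/2}$, and the Cauchy–Schwarz inequality, give respectively
$$
\Big\|\int_0^tu\,ds\Big\|_{(\kappa)}\le\frac2\kappa\|u\|_{(\kappa)},\qquad
\Big\|t^{-1/2}\int_0^tu\,ds\Big\|\le\sqrt\tau\,\|u\| . \tag{10}
$$

**Lemma S1 (Stability).** *For $q\in\{1,2,\infty\}$, uniformly in $\theta,\theta'\in\Theta$,*
$$
\|\eta_\theta-\eta_{\theta'}\|_q\asymp\|F_{\theta-\theta'}(\mu_{\theta'})\|_q .
$$
*Under (C4), the operators $V_\theta$ and $(I-V_\theta)^{-1}$ are uniformly bounded in each of these norms.*

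*Proof.* Suppose $|u(t)-w(t)|\le C\int_0^t|u|$ on $\{Y=1\}$. Grönwall's inequality gives $|u(t)|\le|w(t)|+C\int_0^t|w|$ there, so $\|u\|_q\asymp\|w\|_q$.

Apply this to $u=\eta_\theta-\eta_{\theta'}$ and $w=F_{\theta-\theta'}(\mu_{\theta'})$. Their difference is $g(\mu_\theta)-g(\mu_{\theta'})$, which is at most $Le^A\int_0^t|u|$ in length. For the last claim, the Neumann series of the Volterra operator $V_\theta$ converges, and the same argument applies with $w=(I-V_\theta)u$. ∎

**Lemma S2 (Empirical bounds).** *Let $\mathcal L$ be a fixed linear space of bounded processes, of dimension at most $k$, and let the subsample have size $\nu$.*

*(a) For any $\kappa\ge0$ and $R>0$,*
$$
E\sup_{u\in\mathcal L,\ \|u\|_\infty\le R}\big(\|u\|_{(\kappa)}^2-2\|u\|_{(\kappa),\mathrm e}^2\big)\le CR^2k/\nu .
$$

*(b) For a fixed bounded process $w$,*
$$
E\sup_{u\in\mathcal L,\ \|u\|\le1}\big|[u,w]_{\mathrm e}-[u,w]\big|\le C\|w\|_\infty\sqrt{k/\nu}.
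$$

*(c) For a fixed process $w$ and a bounded continuous monotone function $\phi$,*
$$
E\sup_{u\in\mathcal L}\big|[\phi(u),w]_{\mathrm e}-[\phi(u),w]\big|\le C\sup|\phi|\,\|w\|\sqrt{k/\nu}.
$$

*Proof.* For (b), expand $u$ in an orthonormal basis and use the Cauchy–Schwarz inequality.

For (a) and (c), attach to each subject an independent uniform time and an independent uniform event type. Each time integral is $K\tau$ times the conditional mean of its integrand at that time and type. By Jensen's inequality, it suffices to treat a $k$-dimensional space of scalar functions of i.i.d. observations.

For (a), we use the offset argument of Liang et al. (2015). Let $P_{\mathrm e}'$ be the average over an independent copy of the sample, and write
$$
P_{\mathrm e}'-2P_{\mathrm e}=\tfrac32(P_{\mathrm e}'-P_{\mathrm e})-\tfrac12(P_{\mathrm e}'+P_{\mathrm e}).
$$
Symmetrization with Rademacher signs $\varepsilon_i$ bounds the expectation by $E\sup_u\{3P_{\mathrm e}\varepsilon u^2-P_{\mathrm e}u^2\}$. The contraction inequality remains valid when an arbitrary function of the index is added inside the supremum (Meir and Zhang, 2003, Lemma 5). Hence this is at most $E\sup_u\{6RP_{\mathrm e}\varepsilon u-P_{\mathrm e}u^2\}$. The supremum over the whole linear space is $9R^2|\Pi\varepsilon|^2/\nu$, where $\Pi$ is an orthogonal projection of rank at most $k$. Its mean is at most $9R^2k/\nu$.

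For (c), the class $\phi(\mathcal L)$ is VC-subgraph with index at most $k+2$. The class $w\phi(\mathcal L)$, with envelope $|w|\sup|\phi|$, therefore has uniform entropy integral at most $C\sqrt k$. The expected supremum is at most $C\nu^{-1/2}$ times this integral times the $L_2$ norm of the envelope. See van der Vaart and Wellner (1996), Lemmas 2.6.15 and 2.6.18 and Theorems 2.6.7 and 2.14.1. ∎

### S2 Proof of Theorem 1

Condition on $\theta'=\theta^{(j-1)}$, and write $\hat\theta=\theta^{(j)}$, $k=k_j$ and $\nu=n_j$. Put $\delta=2Le^A/\kappa\le e^{-A}/32$. By (10),
$$
L\|\mu_\theta-\mu_0\|_{(\kappa)}\le\delta\rho(\theta)\qquad(\theta\in\Theta). \tag{11}
$$
Let $\theta^*=(\beta_0,g_{0(k)})\in\Theta_k$, and define $z=\zeta_{\theta^*}-\eta_0$ and $u=\zeta_{\hat\theta}-\zeta_{\theta^*}$. By (5) and (11),
$$
\|z\|_{(\kappa)}\le Ck^{-a}+\delta\rho(\theta'). \tag{12}
$$

The criterion in (6) at $\eta_0$, minus its value at $\zeta$, equals
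$$
P_{\mathrm e}\int e^{-\kappa t}Y\mathbf 1^\top\{e^\zeta-e^{\eta_0}-e^{\eta_0}(\zeta-\eta_0)\}\,dt-P_{\mathrm e}\int e^{-\kappa t}(\zeta-\eta_0)^\top dM .
$$
The first term lies between $e^{-A}/2$ and $e^A/2$ times $\|\zeta-\eta_0\|_{(\kappa),\mathrm e}^2$. Comparing $\hat\theta$ with $\theta^*$ therefore gives
$$
\|u+z\|_{(\kappa),\mathrm e}^2\le e^{2A}\|z\|_{(\kappa),\mathrm e}^2+2e^AP_{\mathrm e}\int e^{-\kappa t}u^\top dM .
$$

The process $u$ is uniformly bounded and lies in the fixed space $\{F_v(\mu_{\theta'}):v\in\mathbb R^d\times\mathbb G_k\}$. Take an orthonormal basis $u_1,u_2,\dots$ of this space for $\|\cdot\|_{(\kappa)}$, and let $\chi^2=\sum_l(P_{\mathrm e}\int e^{-\kappa t}u_l^\top dM)^2$. The last empirical integral is at most $\chi\|u\|_{(\kappa)}$. By (3) and (C2), $E\chi^2\le\sigma^2(k+d)/\nu$.

Lemma S2(a) gives $\|u\|_{(\kappa)}^2\le2\|u\|_{(\kappa),\mathrm e}^2+\omega$, where $\omega\ge0$ and $E\omega\le Ck/\nu$. Combining these bounds,
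$$
\|u\|_{(\kappa)}^2\le8e^{2A}\|z\|_{(\kappa),\mathrm e}^2+8e^A\chi\|u\|_{(\kappa)}+\omega .
$$
Hence $\|u\|_{(\kappa)}^2\le16e^{2A}\|z\|_{(\kappa),\mathrm e}^2+64e^{2A}\chi^2+2\omega$, and
$$
\{E\|u\|_{(\kappa)}^2\}^{1/2}\le4e^A\|z\|_{(\kappa)}+C\sqrt{k/\nu}. \tag{13}
$$
The factor $4e^A$ does not depend on $\kappa$, which is why discounting produces a contraction.

Now write
$$
\eta_{\hat\theta}-\eta_0=\{\hat g(\mu_{\hat\theta})-\hat g(\mu_{\theta'})\}+u+z .
$$
By (11), the term in braces has discounted norm at most $\delta\rho(\hat\theta)+\delta\rho(\theta')$. With (12) and (13),
$$
(1-\delta)\{E\rho(\hat\theta)^2\}^{1/2}\le(2+4e^A)\delta\rho(\theta')+C(k^{-a}+\sqrt{k/\nu}).
$$
Since $(2+4e^A)\delta/(1-\delta)\le6/31<1/4$, this proves (9).

Let $\rho_j=\{E\rho(\theta^{(j)})^2\}^{1/2}$. By (9) and Minkowski's inequality, $\rho_j\le\rho_{j-1}/4+Cn_j^{-a/(2a+1)}$. Therefore
$$
\rho_{j_n}\le4^{-j_n}\rho(\theta^{(0)})+Cn_{j_n}^{-a/(2a+1)}\sum_{i\ge0}(\sqrt2/4)^i\le Cn^{-a/(2a+1)},
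$$
because $\rho$ is bounded on $\Theta$ and $n_{j_n}\ge n/4$. Finally, $\|\cdot\|\le e^{\kappa\tau/2}\|\cdot\|_{(\kappa)}$ and $\sup_tY|\tilde\mu-\mu_0|^2\le\tau\int Y|\tilde\lambda-\lambda_0|^2dt$. ∎

### S3 Proof of Theorem 2

In the likelihood setting, the log-likelihood is $\int\eta_\theta^\top dN-\int Y\mathbf 1^\top\lambda_\theta\,dt$. The conditional mean of $Y(t)$, given the covariates and censoring time, changes by at most a bounded factor as $\theta$ varies in $\Theta$. Thus the Kullback–Leibler divergence for one subject satisfies
$$
\mathrm{KL}(P_\theta,P_{\theta_0})\le C\|\eta_\theta-\eta_0\|^2. \tag{14}
$$

Divide the cube into $Q\asymp w^{-D}$ cubes of side $w\asymp n^{-1/(2p+D)}$. Put a rescaled copy $\phi_i$ of a fixed smooth bump inside each. For $\omega\in\{0,1\}^Q$, obtain $g_\omega$ by adding $\epsilon_1w^p\sum_i\omega_i\phi_i$ to the first component of $g_0$. For small $\epsilon_1$, all $(\beta_0,g_\omega)$ lie within $\epsilon$ of $\theta_0$. By Lemma S1,
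$$
\|\eta_\omega-\eta_0\|_\infty+\|\mu_\omega-\mu_0\|_\infty\le C\epsilon_1w^p .
$$

The Varshamov–Gilbert bound supplies $2^{Q/8}$ vectors, including zero, any two of which differ in at least $Q/8$ places. For two of them, $\|(g_\omega-g_{\omega'})(\mu_0)\|\ge c_2\epsilon_1w^p$ with $c_2>0$. The function $g_\omega-g_{\omega'}$ has Lipschitz constant at most $C\epsilon_1w^{p-1}$. Replacing $\mu_0$ by $\mu_{\omega'}$ thus changes this norm by at most $C\epsilon_1^2w^{2p-1}\le C\epsilon_1^2w^p$. For small $\epsilon_1$, Lemma S1 gives $\|\lambda_\omega-\lambda_{\omega'}\|\ge c_3\epsilon_1w^p$ with $c_3>0$.

By (14), the divergences for $n$ subjects are at most $Cn\epsilon_1^2w^{2p}\le C\epsilon_1^2Q$. Fano's method (Tsybakov, 2009, Theorem 2.5), with $\epsilon_1$ small, completes the proof. ∎

### S4 Proof of Theorem 3

We need three more lemmas. Throughout this section (C1)–(C5) hold.

**Lemma S3 (Derivatives).** *If $|h|_{\mathbb G}\le R$, then $\|\sqrt t\,\partial_mh(\mu_0)\|\le C_R\|h(\mu_0)\|^{1/3}$.*

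*Proof.* Fix one component of $h$, still written $h$, and one coordinate $m_l$ on which it depends. Let $T_\epsilon$ be truncation to $[-\epsilon,\epsilon]$. The derivative $\partial_lh$ is bounded and Lipschitz in $m_l$, so integration by parts gives
$$
\int_0^{e^At}(\partial_lh)^21\{|h|\le\epsilon\}\,dm_l=\int_0^{e^At}\partial_lh\;\partial_l(T_\epsilon h)\,dm_l\le C\epsilon .
$$
Each coordinate of $\mu_0(t)$ lies in $[0,e^At]$. Integrating over the other arguments and using (C5),
$$
t\,E\big[Y(t)\{\partial_lh(\mu_0)\}^21\{|h(\mu_0)|\le\epsilon\}\big]\le C\epsilon .
$$
On $\{|h|>\epsilon\}$ we have $(\partial_lh)^2\le Ch^2/\epsilon^2$. Thus $\|\sqrt t\,\partial_lh(\mu_0)\|^2\le C(\epsilon+\|h(\mu_0)\|^2/\epsilon^2)$. Minimize over $\epsilon$. ∎

**Lemma S4 (Linearization).** *Let $J$ be nonsingular, let $\theta\in\Theta$, and put $r=\|\eta_\theta-\eta_0\|$. Then*
$$
\|\lambda_0-\lambda_\theta-\lambda_\theta S_\theta(\theta_0-\theta)\|_1\le Cr^{4/3}, \tag{15}
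$$
*and, for $|v|\le1$,*
$$
\|\lambda_\theta S_\theta v-\lambda_0S_0v\|_1\le Cr^{1/3}(r+\|S_\theta v\|). \tag{16}
$$

*Proof.* Note that $r$ is bounded on $\Theta$. Let $e=\mu_0-\mu_\theta$. By (10), $\|e\|+\|e/\sqrt t\|\le Cr$.

For any $v=(b,h)$, definition (4) and nonsingularity give $|b|\le C\|F_v(\mu_0)\|$. Hence $\|h(\mu_0)\|\le C\|F_v(\mu_0)\|$. By Lemma S3, for bounded $|v|$,
$$
\|\sqrt t\,\partial_mh(\mu_0)\|\le C\|F_v(\mu_0)\|^{1/3}. \tag{17}
$$
Take $v=\theta_0-\theta$, for which $\|F_v(\mu_0)\|\le Cr$ by Lemma S1. Since $|G_0-G_\theta|\le|\partial_m(g_0-g)(\mu_0)|+C|e|$,
$$
\|\sqrt t\,(G_0-G_\theta)\|\le Cr^{1/3}. \tag{18}
$$

Let $\Delta=\eta_0-\eta_\theta$. Taylor's formula gives
$$
\Delta=F_{\theta_0-\theta}(\mu_\theta)+G_0e+O(|e|^2),\qquad \lambda_0-\lambda_\theta=\lambda_\theta\Delta+O(|\Delta|^2).
$$
Therefore
$$
(I-V_\theta)\Delta=F_{\theta_0-\theta}(\mu_\theta)+(G_0-G_\theta)e+O\Big(|e|^2+\int_0^t|\Delta|^2ds\Big).
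$$
By (18), $\|(G_0-G_\theta)e\|_1\le\|\sqrt t(G_0-G_\theta)\|\,\|e/\sqrt t\|\le Cr^{4/3}$. The last term has $\|\cdot\|_1$ norm at most $Cr^2$. Applying $(I-V_\theta)^{-1}$ and Lemma S1 proves (15).

For (16), put $x=r+\|S_\theta v\|$. Lemma S1 and the Lipschitz property of $h$ give $\|F_v(\mu_0)\|+\|S_0v\|\le Cx$. From the definitions,
$$
(I-V_\theta)(S_\theta v-S_0v)=\{h(\mu_\theta)-h(\mu_0)\}+(G_\theta-G_0)\int_0^t\lambda_\theta S_0v\,ds+G_0\int_0^t(\lambda_\theta-\lambda_0)S_0v\,ds .
$$
The first term is at most $|\partial_mh(\mu_0)||e|+C|e|^2$ in length, so by (17) its $\|\cdot\|_1$ norm is at most $C(x^{1/3}r+r^2)$. The second has $\|\cdot\|_1$ norm at most $Cr^{1/3}x$, by (10) and (18). The third has $\|\cdot\|_1$ norm at most $Crx$, and so does $(\lambda_\theta-\lambda_0)S_0v$. Since $r\le x$, all these bounds are at most $Cr^{1/3}x$. Lemma S1 finishes the proof. ∎

**Lemma S5 (Bounded weights).** *If $J$ is nonsingular, then $\mathcal W_c$ is nonempty and its bounded elements are dense in it.*

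*Proof.* *Step 1. If $f\in\mathbb H$ is an $L_1$ limit of elements of $\mathcal T$, then $f$ lies in the $\mathbb H$-closure of $\mathcal T$.*

For the unrestricted class, $f$ is a square-integrable function of $(t,Z,\mu_0)$, and smooth functions are dense among these.

For the transformation class, treat each component separately. We use a decomposition argument as in Rüschendorf and Thomsen (1993). Along a subsequence, $\gamma_i(t)+\varphi_i(m)\to f(t,m)$ on a Borel set $\Omega$ that carries the law of $(t,\mu_{0K}(t))$ under $Y\,dt\,dP$. By (C5), this law is absolutely continuous.

Call $t$ and $t'$ equivalent if $\gamma_i(t)-\gamma_i(t')$ converges. For an equivalence class $\mathcal A$ with representative $t^*$, let $\mathcal B$ be the set of $m$ for which $\varphi_i(m)+\gamma_i(t^*)$ converges. Both sets are Borel, and different classes have disjoint sets $\mathcal B$. For $t\in\mathcal A$, the $t$-section of $\Omega$ lies in $\mathcal B$. Only countably many of the sets $\mathcal B$ have positive Lebesgue measure. By Fubini's theorem, the corresponding rectangles $\mathcal A\times\mathcal B$ cover $\Omega$ up to a null set.

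On each such rectangle, take the limits of $\gamma_i-\gamma_i(t^*)$ and $\varphi_i+\gamma_i(t^*)$. This gives Borel functions with $f=\gamma+\varphi$ almost everywhere. Their truncations satisfy
$$
|T_R\gamma+T_R\varphi|=|T_R\gamma-T_R(-\varphi)|\le|f| . \tag{19}
$$
So $T_R\gamma+T_R\varphi\to f$ in $\mathbb H$ as $R\to\infty$. Each truncated summand is an $\mathbb H$-limit of smooth functions of one variable.

*Step 2. Bounded elements are dense in $\mathcal T^\perp$.*

Suppose $f\in\mathcal T^\perp$ is orthogonal to all of them. These elements form the annihilator of $\mathcal T$ in $L_\infty=L_1^*$. By the Hahn–Banach theorem, $f$ lies in the $L_1$ closure of $\mathcal T$. Step 1 then gives $f=0$.

*Step 3.* Let $V_0^*$ be the adjoint of $V_0$ in $\mathbb H$. Since $S_0v=(I-V_0)^{-1}\{Xb+h(\mu_0)\}$,
$$
\mathcal W_c=(I-V_0^*)\mathcal P_c,\qquad \mathcal P_c=\{u\in\mathcal T^\perp:\langle X,u\rangle=c\},
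$$
where $\langle X,u\rangle$ is computed column by column. Let $X_\perp$ consist of the projections of the columns of $X$ on $\mathcal T^\perp$, so that $\langle X,X_\perp\rangle=J$. By Step 2 there is a matrix process $X_*$, with bounded columns in $\mathcal T^\perp$, for which $J_*=\langle X,X_*\rangle$ is invertible. Then $X_*J_*^{-1}c\in\mathcal P_c$.

Given $u\in\mathcal P_c$, take bounded $u_i\in\mathcal T^\perp$ with $u_i\to u$. The processes $u_i+X_*J_*^{-1}(c-\langle X,u_i\rangle)$ are bounded, lie in $\mathcal P_c$, and converge to $u$. Finally, $V_0^*$ preserves boundedness, because $V_0$ is bounded on $L_1$. ∎

**Proof of Theorem 3(a).** Fix $c$ and write $\hat W=\hat W_c$. We apply Lemma S2 conditionally on the first part of the sample. In Steps 1–4 the subscript $\mathrm e$ refers to the second part. By Theorem 1, $r=\|\tilde\eta-\eta_0\|=O_p(r_n)$. Since $a>3/2$, there is $\epsilon>0$ such that
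$$
\varepsilon_n:=r_n^{4/3}+\bar k^{-a}+r_n\sqrt{\bar k/\bar n}=O(n^{-1/2-\epsilon}). \tag{20}
$$
Define the imbalance $B(W,v)=[W,\tilde\lambda\tilde Sv]-c^\top b$, and let $B_{\mathrm e}$ be its empirical version.

*Step 1. A bounded unbiased weight is nearly balanced.* Fix a bounded $W^\circ\in\mathcal W_c$. Let $v=(b,h)\in\mathcal D_n/s_n$, and put $v_{(k)}=(b,h_{(k)})$ with $k=\lceil\bar n^{1/(2a+1)}\rceil$. By (5) and Lemma S1,
$$
\|\tilde Sv_{(k)}\|_\infty\le C,\qquad\|\tilde S(v-v_{(k)})\|_\infty\le Cr_n .
$$
Also $\|\tilde Sv\|_{\mathrm e}\le r_n$ and $k/\bar n\le Cr_n^2$. Lemma S2(a), applied to $\tilde Sv_{(k)}$, therefore gives $\|\tilde Sv\|=O_p(r_n)$ uniformly in $v$.

Now $B(W^\circ,v)=[W^\circ,\tilde\lambda\tilde Sv-\lambda_0S_0v]$. By (16) and Lemma S2(b), $B_{\mathrm e}(W^\circ,v)=O_p(\varepsilon_n)$ uniformly in $v$. By linearity in $v$,
$$
\sup_{v\in\mathcal D_n}|B_{\mathrm e}(W^\circ,v)|=O_p(s_n\varepsilon_n)=o_p(1). \tag{21}
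$$

*Step 2. Duality.* The gradient of the objective in (7) at $\hat v$ is $B_{\mathrm e}(\hat W,\cdot)$. Optimality gives $B_{\mathrm e}(\hat W,v)\ge B_{\mathrm e}(\hat W,\hat v)$ for all $v\in\mathcal D_n$. As $\mathcal D_n$ is symmetric,
$$
\Gamma:=\sup_{v\in\mathcal D_n}|B_{\mathrm e}(\hat W,v)|=-B_{\mathrm e}(\hat W,\hat v).
$$
The value $w=\psi(x)$ maximizes $wx-w^2/2$ over $|w|\le\log n$. For large $n$, the components of $W^\circ$ lie in this range. Hence
$$
B_{\mathrm e}(\hat W,\hat v)-\tfrac12[\hat W,\tilde\lambda\hat W]_{\mathrm e}\ge B_{\mathrm e}(W^\circ,\hat v)-\tfrac12[W^\circ,\tilde\lambda W^\circ]_{\mathrm e}.
$$
By Chebyshev's inequality and $r\to_p0$, the last bracket converges in probability to $\|W^\circ\|_{\mathbb H}^2$. With (21),
$$
2\Gamma+[\hat W,\tilde\lambda\hat W]_{\mathrm e}\le\|W^\circ\|_{\mathbb H}^2+o_p(1). \tag{22}
$$
In particular, $\Gamma=O_p(1)$.

*Step 3. The bias is negligible.* Let $v^*=(\beta_0,g_{0(\bar k)})-\tilde\theta$. It depends only on the first part of the sample. It lies in $\mathbb R^d\times\mathbb G_{\bar k}$, because the sieve used for $\tilde\theta$ has index at most $\lceil n^{1/4}\rceil$. Moreover $|v^*|\le2L$, and Lemma S1 gives $\|\tilde Sv^*\|\le C(r+\bar k^{-a})=O_p(r_n)$.

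By Markov's inequality, $\|\tilde Sv^*\|_{\mathrm e}=O_p(r_n)$. So $s_nv^*/\Xi\in\mathcal D_n$ for some $\Xi=O_p(1)$, and
$$
|B_{\mathrm e}(\hat W,v^*)|\le\Xi\Gamma/s_n=o_p(n^{-1/2}).
$$
Lemma S2(c), with $\phi=\psi$ and $w=\tilde\lambda\tilde Sv^*$, gives $B(\hat W,v^*)-B_{\mathrm e}(\hat W,v^*)=O_p(\varepsilon_n\log n)$. By (5) and (15), $\|\lambda_0-\tilde\lambda-\tilde\lambda\tilde Sv^*\|_1=O_p(\varepsilon_n)$. Since the components of $\hat W$ are bounded by $\log n$, (20) yields
$$
[\hat W,\lambda_0-\tilde\lambda]=c^\top(\beta_0-\tilde\beta)+o_p(n^{-1/2}). \tag{23}
$$

*Step 4. The weights converge.* The function $\psi^2$ is a sum of two monotone functions bounded by $\log^2n$. By Lemma S2(c),
$$
[\hat W,\tilde\lambda\hat W]_{\mathrm e}-\|\hat W\|_{\mathbb H}^2=O_p\big\{(\sqrt{\bar k/\bar n}+r_n)\log^2n\big\}=o_p(1).
$$
By Lemma S5, the weight $W^\circ$ in (22) can be taken arbitrarily close to $W_c$. Thus
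$$
\|\hat W\|_{\mathbb H}^2\le\|W_c\|_{\mathbb H}^2+o_p(1). \tag{24}
$$

Next fix $k$ and $v=(b,h)\in\mathbb R^d\times\mathbb G_k$. For large $n$ and a constant $C_v$, we have $s_nr_nv/C_v\in\mathcal D_n$. Since $s_nr_n\to\infty$, Step 2 gives $B_{\mathrm e}(\hat W,v)=o_p(1)$. Lemma S2(c) and (16) then give
$$
\langle\hat W,S_0v\rangle\to_pc^\top b=\langle W_c,S_0v\rangle .
$$
By (5), these processes $S_0v$ are dense in the range of $S_0$. The weight $W_c$ lies in the closure of that range, because projecting on it preserves the constraints that define $\mathcal W_c$. As $\|\hat W\|_{\mathbb H}=O_p(1)$, it follows that $\langle\hat W,W_c\rangle\to_p\|W_c\|_{\mathbb H}^2$. Together with (24), this proves $\|\hat W-W_c\|_{\mathbb H}\to_p0$.

*Step 5. The expansion.* Let $\mathrm e$ now refer to the third part, and condition on the first two. By (8) and (23),
$$
\hat\beta_c-c^\top\beta_0=P_{\mathrm e}\int W_c^\top dM+P_{\mathrm e}\int(\hat W-W_c)^\top dM+\big\{[\hat W,\lambda_0-\tilde\lambda]_{\mathrm e}-[\hat W,\lambda_0-\tilde\lambda]\big\}+o_p(n^{-1/2}).
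$$
The second and third terms have conditional mean zero. Their conditional variances are at most $C\|\hat W-W_c\|^2/n$, by (C2), and $Cr^2\log^2n/n$. Both terms are therefore $o_p(n^{-1/2})$.

The third part contains $n-o(n)$ subjects, so the first term differs from the full-sample average by $o_p(n^{-1/2})$. This proves the expansion, and the central limit theorem gives the limit law. The same bounds show that $\hat U_c-\int W_c^\top dM$ has conditional second moment $o_p(1)$. Hence $\hat\Sigma\to_p\Sigma$.

*Step 6. Efficiency.* Taylor's formula and Lemma S1 with $q=\infty$ give
$$
\|\eta_{\theta_0+sv}-\eta_0-sS_0v\|_\infty=O(s^2).
$$
In the likelihood setting, the path $\theta_0+sv$ is therefore differentiable in quadratic mean, with score $\int(S_0v)^\top dM$. The martingale isometry gives
$$
E\Big\{\int W_c^\top dM\int(S_0v)^\top dM\Big\}=\langle W_c,S_0v\rangle=c^\top b .
$$
The variable $\int W_c^\top dM$ lies in the closed span of these scores. It is also orthogonal to all scores for the law of the covariates and censoring time. So it is the efficient influence function. An asymptotically linear estimator with this influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). ∎

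**Proof of Theorem 3(b).** Choose $b$ with $Jb=0$ and $|b|>2R$. By (4), there is $h\in\mathbb G$ for which $v=(b,h)$ makes $\|F_v(\mu_0)\|$ as small as we wish. For large $n$, the parameter $\theta_n=\theta_0+v/\sqrt n$ lies in $\Theta$. By (14) and Lemma S1, the divergence between the $n$-subject laws at $\theta_n$ and $\theta_0$ is at most $C\|F_v(\mu_0)\|^2$, where $C$ does not depend on $v$.

Choose $h$ so that this is at most $1/2$. By Pinsker's inequality, the two laws are within $1/2$ in total variation. The two values of $\beta$ are more than $2R/\sqrt n$ apart. So the probabilities of an error greater than $R/\sqrt n$ under the two laws sum to at least $1/2$. ∎

### S5 Proof of Proposition 4

(a) Let $x$ be the contribution of that covariate to the linear predictor. Differentiating (2),
$$
\frac{\partial\mu_0(t)}{\partial x}=\int_0^t\lambda_0(s)\exp\Big\{\int_s^t\lambda_0G_0\,du\Big\}ds\in[t/C,\,Ct]. \tag{25}
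$$
Given the other covariate paths, $\mu_0(t)/t$ is thus a monotone function of $x$ with slope bounded below. So it has a uniformly bounded density.

(b) By (25), for $t>0$ the state $\mu_0(t)$ is a strictly increasing function of $O+X\beta_0$. If $Jb=0$, then $Xb$ is almost everywhere a function of $(t,\mu_0(t))$, and hence a function of this index. This proves the second claim.

If $O=0$, then $X\beta_0$ is a bounded function of $(t,\mu_0(t))$, so $J\beta_0=0$ for the unrestricted class. For the transformation class, $X\beta_0=\log\Psi^{-1}(\mu_0(t))-\log\int_0^te^{\gamma_0}ds$. The truncation (19) shows again that $J\beta_0=0$.

(c) Condition (C5) follows from (a). Let $m(t,x,s)$ be the state at time $t$ when $X_0=x$ and $T_0=s$. It is continuous, and it equals $m(t,x,t)$ for $s\ge t$. By (25), it is bi-Lipschitz in $x$ for fixed $t>0$.

Suppose $Jb=0$. Then for almost every $t\in(0,\tau)$ there is a Borel function $\phi$ such that, almost surely,
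$$
b_1X_0+b_21\{T_0<t\}=\phi(m(t,X_0,T_0)).
$$
Fix such a $t$. The event $\{T_0\ge t\}$ has positive probability, so $\phi(m(t,x,t))=b_1x$ for almost every $x$ in the support of $X_0$.

For $x$ in the interior of the support and $s<t$ close to $t$, define $x'=x'(x,s)$ by $m(t,x',t)=m(t,x,s)$. This function is continuous and is bi-Lipschitz in $x$. Hence $b_1x+b_2=b_1x'(x,s)$ almost everywhere in this region, and by continuity everywhere in it.

Letting $s\uparrow t$ gives $x'\to x$, so $b_2=0$. The treatment coefficient is nonzero, so strict comparison for scalar ODEs gives $m(t,x,s)\ne m(t,x,t)$ for $s<t$. Thus $x'\ne x$, and $b_1=0$. ∎
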